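\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Deception and Preferences in Arbitrary Games:\\ When Does Stability Imply Efficiency?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heller and Mohlin (2019) model the joint evolution of preferences and of a costly ability to deceive. They show that stable populations play efficiently if the game is generic, and they determine when a stable population exists if the game also has a punishment action. We remove the second assumption and replace the first by the weakest possible condition on the efficient profiles. In every finite symmetric game we characterise the stable configurations, and we find the exact cost of deception above which a pure outcome is stable. Stability implies efficiency whenever the efficient profiles satisfy a simple regularity condition. Whenever they violate it, there is a game with the same efficient profiles in which a stable population earns almost the lowest feasible payoff. Without regularity the existence of a stable population remains decidable, but the exact cost threshold can depend on whether a finite projective plane exists.
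\end{abstract}

\section{Introduction}

Preferences that differ from material interest can be useful to their holder if others can see them. This observation underlies the indirect evolutionary approach of \citet{GY}. One of its central findings is that observable preferences lead to efficient play \citep{DEY}, because mutants who recognise one another can play efficiently among themselves while treating everyone else as the incumbents do \citep{Robson}.

\citet{HM}, henceforth HM, ask whether this conclusion survives when agents can pay for the ability to deceive. Their Theorem 2 shows that it does if the game is \emph{generic}, meaning that different pairs of actions give different payoffs and different sums of payoffs. Their Corollary 2 assumes in addition a \emph{punishment action}, which holds the opponent strictly below the efficient payoff. It states that a stable population then exists if and only if there is a symmetric efficient profile at which the gain from deviating is at most the effective cost of deception. HM leave the case without a punishment action open. Their examples of heterogeneous stable populations in non-generic games are zero-sum, so play in them is still efficient.

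One would like both conclusions, efficiency and a cost threshold for existence, in every game. \emph{This paper shows that the punishment action can be dropped, that genericity cannot, and exactly which restriction on the efficient profiles has to replace it.}

\paragraph{Overview of the Model.}
We use HM's baseline model. Agents are matched at random to play a finite symmetric game. Each has a utility function and a costly cognitive level. An agent of higher level deceives her opponent with positive probability, and can then make him play any undominated strategy. Otherwise the two play a Nash equilibrium of the game given by their utilities. A population is a neutrally stable configuration (NSC) if no small group of mutants can outperform it.

\paragraph{Main Results.}
Theorem \ref{thm:test} characterises the NSCs of an arbitrary game by two conditions in which the mutants' utility functions no longer appear. Theorem \ref{thm:pure} determines the stable pure outcomes of an arbitrary game. Incumbents need enough undominated actions to discipline the mutants who cannot deceive them, but each of these actions can be exploited by the mutants who can. The threshold for the cost of deception is set by the least exploitable collection of actions that provides the discipline. This answers HM's open question. The threshold is always finite, and it can exceed the gain from deviating.

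Our main result, Theorem \ref{thm:main}, concerns \emph{regular} games. A game with a symmetric efficient profile $(\bar a,\bar a)$ is regular if it has no other such profile and, when some efficient profiles split the surplus unequally, the worst share goes only to a player using $\bar a$. Generic games are regular. In a regular game every NSC is efficient and has only the lowest cognitive level, and we describe all NSCs explicitly.

Theorem \ref{thm:sharp} is the converse. For every irregular game there is a game with the same efficient profiles, and the same payoffs at them, in which a stable population earns almost the lowest payoff in the game. The reason is that a mutant who is willing to play an efficient action can also be deceived into playing it, at a loss.

Finally, the existence of an NSC is decidable in every game (Proposition \ref{prop:finite}), but no simple formula should be expected. In a Prisoner's Dilemma with several ways to cooperate, finding the cost threshold amounts to solving an extremal problem that contains the existence problem for finite projective planes (Proposition \ref{prop:plane}).

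\paragraph{Further Related Literature.}
The stability concept descends from \citet{DEY}. \citet{HK} and \citet{TJ} allow several mutant types to enter together, in models without deception. We use indifferent mutants and Robson's secret handshake as this literature does. The downward induction on cognitive levels in Theorem \ref{thm:main} follows HM, with a different mutant. Lemma \ref{lem:deter} is a version of a theorem of \citet{Bir} on the outcomes that a Stackelberg follower can induce by misreporting his payoffs. The combinatorial quantity in Proposition \ref{prop:plane} is the optimal load of a quorum system \citep{NW}. Its connection with projective planes is known; see also \citet{Fur}.

\paragraph{Structure.}
Section \ref{sec:model} recalls the model and Section \ref{sec:results} contains the main results. Section \ref{sec:ext} treats existence in irregular games, and Section \ref{sec:conc} concludes. The appendices contain the constructions and the remaining proofs.

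\section{Model}\label{sec:model}

\subsection{Underlying Game and Types}

Let $G=(A,\pi)$ be a finite symmetric two-player game, where $\pi(a,a')$ is the material payoff of $a$ against $a'$. Payoffs and utilities are extended bilinearly to the set $\Delta(A)$ of mixed strategies.

A \emph{type} is a pair $\theta=(u_\theta,n_\theta)\in U\times\mathbb N$, where $U=[0,1]^{A\times A}$ is the set of utility functions and $n_\theta\geq1$ is the cognitive level. Distinct points of $U$ give distinct types, even if one is a rescaling of the other (see Remark \ref{rem:affine}). When we write utilities outside $[0,1]$, they are to be rescaled. Level $n$ costs $k_n$, where $0=k_1<k_2<\cdots$ and $k_n\to\infty$. Level $n$ deceives level $n'$ with probability $q(n,n')$, which is positive if and only if $n>n'$. We call $(G,k,q)$ an \emph{environment}. Deception is \emph{certain} if $q(n,n')=1$ for all $n>n'$.

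Let $BR_u(\sigma)$ be the set of best replies to $\sigma$ under $u$. Let $\Sigma(u)=\bigcup_\sigma BR_u(\sigma)$ be the set of undominated strategies, and let $X(u)$ be the set of pure actions in $\Sigma(u)$. Then
\[
X(u)\subseteq\Sigma(u)\subseteq\Delta(X(u)).
\]
We write $BR_\theta$ and $X_\theta$ when $u=u_\theta$.

\subsection{Configurations}

An \emph{encounter} is a match between two types together with a specification, having positive probability, of whether deception occurs. A \emph{configuration} $(\mu,b)$ consists of a finitely supported distribution $\mu$ over types, called the \emph{incumbents}, and a policy $b$ that assigns a strategy profile to each encounter between incumbents. Without deception the profile is a Nash equilibrium for the two utility functions, and it is symmetric if the two types coincide. If $\theta$ deceives $\theta'$, the profile is a \emph{deception equilibrium}: it maximises $u_\theta$ on $\Delta(A)\times\Sigma(u_{\theta'})$. A configuration is \emph{pure}, with outcome $a^*$, if $(a^*,a^*)$ is played in every encounter.

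Let $P(\theta,\theta')$ be the expected material payoff of $\theta$ in a match with $\theta'$. The fitness of $\theta$ is $\sum_{\theta'}\mu(\theta')P(\theta,\theta')-k_{n_\theta}$, and $\Pi$ denotes the average fitness of the incumbents.

\subsection{Evolutionary Stability}

A configuration is \emph{focal} for $(\mu,b)$ if it contains all the incumbents and agrees with $b$ on the encounters among them. Its other types are \emph{mutants}. Its \emph{type game} has its types as pure strategies and the payoff matrix $B(\theta,\theta')=P(\theta,\theta')-k_{n_\theta}$. This matrix does not depend on the frequencies of the types, so HM's definition of stability can be stated as follows.

\begin{defn}
A configuration $(\mu,b)$ is an \emph{NSC} if $\mu$ is neutrally stable in the type game of every focal configuration. That is, for every mixed strategy $\xi$ of such a game,
\[
(\xi-\mu)^TB\big((1-\varepsilon)\mu+\varepsilon\xi\big)\leq0\quad\text{for all sufficiently small }\varepsilon>0.
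\]
\end{defn}

\section{Results}\label{sec:results}

\subsection{Preliminary Definitions}

The efficient payoff is $\hat\pi=\max_{a,a'}\frac12(\pi(a,a')+\pi(a',a))$. Adding a constant to $\pi$ does not affect stability, so \emph{we normalise $\hat\pi=0$ throughout}. The \emph{loss} of a profile is
\[
\ell(\sigma,\tau)=-\pi(\sigma,\tau)-\pi(\tau,\sigma)\geq0.
\]
A profile is \emph{efficient} if its loss is zero, or equivalently if every action profile in its support has loss zero. An \emph{action} $a$ is efficient if $(a,a)$ is. The expected loss in a match is $L(\theta,\theta')=-P(\theta,\theta')-P(\theta',\theta)$.

HM's \emph{effective cost of deception} is $c=\min_{n\geq2}k_n/q(n,1)>0$. We also put
\[
h(a')=\max_{a\in A}\pi(a,a'),\qquad D(\theta)=\max_{a'\in X_\theta}h(a'),\qquad
S(\theta)=\max\{\pi(\sigma,\tau):\tau\in BR_\theta(\sigma)\}.
\]
Thus $D(\theta)$ is the most that one can earn by deceiving $\theta$, and $S(\theta)\leq D(\theta)$ is the most that one can earn when $\theta$ best-replies. For an efficient action $a$, the number $h(a)$ is HM's deviation gain $g(a)$. A punishment action is an action with $h(a)<0$.

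\begin{defn}
Let $x\in\mathbb R$. A profile $(\sigma,\tau)$ is \emph{$x$-capped} if either $\pi(\sigma,\tau)<x$, or $\pi(\sigma,\tau)=x$ and the profile is efficient. A strategy $\tau$ is \emph{$x$-secure} if $(a,\tau)$ is $x$-capped for every $a\in A$. A utility function $u$ is \emph{deterrent} if $(\sigma,\tau)$ is $0$-capped whenever $\tau\in BR_u(\sigma)$.
\end{defn}

\subsection{Characterisation of NSCs in Arbitrary Games}

Fix a configuration $(\mu,b)$. We describe a potential entrant by her level, her undominated actions and her behaviour.

\begin{defn}
A \emph{plan} $\rho$ consists of a level $m$, a non-empty set $X\subseteq A$, and a profile $(\sigma,\tau)\in\Delta(X)\times\Delta(A)$ for each encounter between an agent of level $m$, who plays $\sigma$, and an incumbent $\theta$, who plays $\tau$. The profiles must satisfy:
\begin{enumerate}
\item[(P1)] if there is no deception, then $\tau\in BR_\theta(\sigma)$;
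\item[(P2)] if the agent deceives $\theta$, then $\tau\in\Sigma(u_\theta)$;
\item[(P3)] if $\theta$ deceives the agent, then $(\tau,\sigma)$ maximises $u_\theta$ on $\Delta(A)\times\Delta(X)$.
\end{enumerate}
\end{defn}

Given $m$ and $X$, the profiles can be chosen independently across encounters. Condition (P3) implies $\tau\in BR_\theta(\sigma)$. Hence the agent earns at most $S(\theta)$ under (P1) and (P3), and at most $D(\theta)$ under (P2).

Let $P(\rho,\theta)$ and $L(\rho,\theta)=L(\theta,\rho)$ be the expected payoff and the expected loss of the plan against $\theta$. Its fitness is $\Pi_\rho=\sum_\theta\mu(\theta)P(\rho,\theta)-k_m$, and it is \emph{tight} if $\Pi_\rho=\Pi$. For plans $\rho,\rho'$ with sets $X,X'$, possibly the same plan, define
\[
L(\rho,\rho')=\min_{a\in X,\ a'\in X'}\ell(a,a').
\]

\begin{thm}\label{thm:test}
In any environment, $(\mu,b)$ is an NSC if and only if both of the following hold.
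\begin{enumerate}
\item[(a)] $\Pi_\rho\leq\Pi$ for every plan $\rho$.
\item[(b)] $\sum_{i,j}y_iy_jL(i,j)\geq0$ for every finitely supported vector $y$, indexed by the incumbents and the tight plans, that sums to zero and is non-negative on the plans.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a focal configuration. With $y=\xi-\mu$, neutral stability reads $y^TB\mu+\varepsilon y^TBy\leq0$. Since $y$ sums to zero, the cognitive costs cancel in the quadratic term and $y^TBy=-\frac12y^TLy$. If no type earns more than $\Pi$ against $\mu$, then all incumbents earn exactly $\Pi$. Hence $\mu$ is neutrally stable if and only if
\begin{enumerate}
\item[(a$'$)] no type has fitness above $\Pi$ against $\mu$, and
\item[(b$'$)] $y^TLy\geq0$ whenever $y$ sums to zero, is supported on the types with fitness $\Pi$ against $\mu$, and is non-negative on the mutants.
\end{enumerate}

\emph{Sufficiency.} The behaviour of any type $(u,m)$ against the incumbents is a plan with $X=X(u)$. Indeed, the type always plays a strategy in $\Sigma(u)\subseteq\Delta(X)$, since it best-replies both in a Nash equilibrium and as a deceiver. Conditions (P1) and (P2) are immediate. Condition (P3) holds because a bilinear function has the same maximum on $\Delta(A)\times\Sigma(u)$ as on $\Delta(A)\times\Delta(X)$. So (a) gives (a$'$). Two mutants following $\rho$ and $\rho'$ have a loss of at least $L(\rho,\rho')$ when they meet. Their weights are non-negative, so (b) gives (b$'$) after we pool the weights of mutants following the same plan.

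\emph{Necessity.} Take finitely many plans and an integer $J$. For each plan, with level $m$ and set $X$, introduce $J$ \emph{copies}. These are types of level $m$ with utilities $u(a,a')=\alpha\mathbf 1_{a\in X}$, where the numbers $\alpha\in(0,1]$ are chosen so that all copies are distinct and new. A copy has $\Sigma(u)=\Delta(X)$, and it obtains its maximal utility whenever it plays in $\Delta(X)$. So the following is a focal configuration. Each copy follows its plan against the incumbents. Two distinct copies, of $\rho$ and $\rho'$, always play an action profile attaining $L(\rho,\rho')$. Against its own type a copy plays some action in its set.

Now (a$'$) gives (a). For (b), divide each $y_\rho$ equally among the copies of $\rho$. The form in (b$'$) differs from the form in (b) only through the matches of a copy with itself, which contribute $O(1/J)$. Let $J\to\infty$.
\end{proof}

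In an NSC every incumbent follows a tight plan. Taking $y_i=1$ and $y_\theta=-1$ in (b) gives
\begin{equation}\label{eq:pair}
2L(i,\theta)\leq L(i,i)+L(\theta,\theta)
\end{equation}
for every incumbent $\theta$ and every incumbent or tight plan $i$. This yields a short proof of the following facts, which are essentially HM's Theorem 1.

\begin{lem}\label{lem:top}
Let $\bar\theta$ be an incumbent of the highest level in an NSC. Then $L(\bar\theta,\bar\theta)=0$, $S(\bar\theta)=0$, and $\bar\theta$ earns $D(\theta)$ whenever it deceives an incumbent $\theta$. In particular, a game with no efficient action has no NSC.
\end{lem}

\begin{proof}
No incumbent deceives $\bar\theta$, so we may enlarge the set in its plan to $A$ and keep its profiles. The resulting plan $\rho$ is tight, with $L(\rho,\rho)=0$ and $L(\rho,\bar\theta)=L(\bar\theta,\bar\theta)$. By \eqref{eq:pair}, $L(\bar\theta,\bar\theta)=0$. Thus, against itself, $\bar\theta$ uses only efficient actions and earns $0$. By (a), no profile of $\rho$ can be replaced by an admissible profile that pays more. This gives the other claims.
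\end{proof}

\subsection{Characterisation of Pure NSCs}

We first describe the NSCs in which nobody pays a cognitive cost.

\begin{prop}\label{prop:one}
In any environment, a configuration whose incumbents all have level one is an NSC if and only if:
\begin{enumerate}
\item[(i)] every encounter is efficient;
\item[(ii)] every incumbent has a deterrent utility function;
\item[(iii)] $\bar D:=\sum_\theta\mu(\theta)D(\theta)\leq c$, and if $\bar D=c$, then for each incumbent $\theta$ all actions in $X_\theta$ are $D(\theta)$-secure.
\end{enumerate}
\end{prop}

\begin{proof}
Condition (i) is necessary by Lemma \ref{lem:top} and \eqref{eq:pair}, so assume it. Then $\Pi=0$ and $L$ vanishes on pairs of incumbents. We claim that stability is equivalent to
\begin{equation}\label{eq:star}
\Pi_\rho\leq0\text{ for every plan }\rho,\text{ with equality only if all its profiles are efficient.}
\end{equation}
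If \eqref{eq:star} holds, the form in (b) reduces to $\sum_{\rho,\rho'}y_\rho y_{\rho'}L(\rho,\rho')\geq0$. Conversely, no incumbent can deceive anyone, so the set of a tight plan can be enlarged to $A$. In an NSC, \eqref{eq:pair} then gives $L(\rho,\theta)=0$ for every $\theta$.

Against each $\theta$, the profile that $\theta$ plays against itself satisfies (P1), is efficient and pays $0$. By changing one encounter at a time, we see that \eqref{eq:star} for plans of level one is equivalent to (ii).

Given (ii), the highest fitness at a level $m\geq2$ is $q(m,1)\bar D-k_m$. It is attained exactly by the plans that earn $D(\theta)$ whenever they deceive $\theta$ and earn $0$ otherwise. If $\bar D<c$ it is negative for every $m$, and if $\bar D>c$ it is positive for some $m$. If $\bar D=c$, its maximum over $m$ is zero. In that case \eqref{eq:star} says that every profile in $\Delta(A)\times\Sigma(u_\theta)$ that pays $D(\theta)$ is efficient. By bilinearity it suffices to check pure profiles, which gives (iii).
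\end{proof}

It remains to find which sets of undominated actions are compatible with deterrence. The next lemma can be derived from Theorem 4.1 of \citet{Bir}, applied to the perturbed payoffs $\pi_\delta$ below. We give a direct proof by partial sums.

\begin{lem}\label{lem:deter}
(1) If $u$ is deterrent, then some $\tau\in\Delta(X(u))$ is $0$-secure.

(2) If $\tau$ is $0$-secure and $a^*$ is an efficient action, then there is a deterrent $u$ with $a^*\in BR_u(a^*)$ and $X(u)\subseteq\{a^*\}\cup\supp\tau$.
\end{lem}

\begin{proof}
Put $\pi_\delta=\pi+\delta\ell$. If a profile is $0$-capped, then $\pi_\delta\leq0$ at that profile for all small $\delta>0$. Conversely, this inequality for one $\delta>0$ implies that the profile is $0$-capped.

(1) For $a\in X(u)$, the set $Q_a=\{\sigma:a\in BR_u(\sigma)\}$ is a polytope. Choose $\delta>0$ such that $\pi_\delta(\sigma,a)\leq0$ at every vertex $\sigma$ of every $Q_a$, and hence on all of $Q_a$. The polytopes cover $\Delta(A)$, so $\max_\sigma\min_{a\in X(u)}\pi_\delta(\sigma,a)\leq0$. The minimax theorem gives $\tau\in\Delta(X(u))$ with $\pi_\delta(\cdot,\tau)\leq0$.

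(2) Choose $\delta>0$ with $\pi_\delta(\cdot,\tau)\leq0$, and note that $\pi_\delta(a^*,a^*)=0$. List $\{a^*\}\cup\supp\tau$ as $a_1,\dots,a_r$, so that the actions with $\pi_\delta(a^*,a_j)>0$ come first and $a_r=a^*$. Let $\omega_j=\tau(a_j)$, except that $\omega_r=1$ if $\tau(a^*)=0$. All these weights are positive. Define
\[
f_j(\sigma)=-\sum_{i\leq j}\omega_i\,\pi_\delta(\sigma,a_i)\qquad(0\leq j\leq r).
\]
Set $u(a_j,\cdot)=f_j$ for $j\geq1$, and make all other actions strictly dominated.

The non-negative function $-\pi_\delta(\cdot,\tau)$ equals $f_r$ if $\tau(a^*)>0$. Otherwise $r\geq2$ and it equals $f_{r-1}$. So if $a_j$ is a best reply to $\sigma$, then $f_j(\sigma)\geq0=f_0(\sigma)$. Hence $f_j(\sigma)\geq f_{j-1}(\sigma)$, also when $j=1$, and this says that $\pi_\delta(\sigma,a_j)\leq0$. The inequality extends to mixed best replies, so $u$ is deterrent.

Finally, the sequence $f_0(a^*),\dots,f_r(a^*)$ first falls and then weakly rises. It starts at $0$ and ends at $f_r(a^*)=f_{r-1}(a^*)=-\pi_\delta(a^*,\tau)\geq0$. Its last term is therefore maximal, so $a^*\in BR_u(a^*)$.
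\end{proof}

\begin{thm}\label{thm:pure}
In any environment, $a^*$ is the outcome of a pure NSC if and only if
\begin{enumerate}
\item[(i)] $a^*$ is efficient and $c$-secure, and
\item[(ii)] some mixture of $c$-secure actions is $0$-secure.
\end{enumerate}
Moreover, a pure NSC exists if and only if there is an NSC whose incumbents all have level one.
\end{thm}

\begin{proof}
Suppose that (i) and (ii) hold. Lemma \ref{lem:deter}(2) gives a deterrent $u$ such that $a^*\in BR_u(a^*)$ and all actions in $X(u)$ are $c$-secure. By Proposition \ref{prop:one}, the single type $(u,1)$ playing $a^*$ is an NSC.

In a pure NSC with outcome $a^*$, every incumbent has $a^*\in BR_\theta(a^*)$, since it plays $a^*$ against itself. So playing $(a^*,a^*)$ everywhere is a plan with level one and set $\{a^*\}$. This plan earns the incumbents' material payoff at no cost. By Theorem \ref{thm:test}(a), all incumbents have level one.

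Now take any NSC whose incumbents have level one, and an incumbent $\theta$ that minimises $D$. By Proposition \ref{prop:one}(iii), either $D(\theta)<c$ or $D(\theta)=\bar D=c$, and in both cases all actions in $X_\theta$ are $c$-secure. Lemma \ref{lem:deter}(1) gives (ii), and every action that $\theta$ uses against itself satisfies (i). This proves the remaining claims.
\end{proof}

A first consequence is a converse to the last assertion of Lemma \ref{lem:top}.

\begin{cor}\label{cor:large}
Every game has a $0$-secure strategy. If $c>\max\pi$, then every efficient action is the outcome of a pure NSC.
\end{cor}

\begin{proof}
The matrix $\pi+\frac12\ell=\frac12(\pi-\pi^T)$ is antisymmetric, so it defines a zero-sum game of value zero. Hence some $\tau$ satisfies $\pi(\cdot,\tau)+\frac12\ell(\cdot,\tau)\leq0$, and this $\tau$ is $0$-secure. If $c>\max\pi$, then every action is $c$-secure.
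\end{proof}

\subsection{Characterisation of NSCs in Regular Games}

Let $z=\max\{\pi(a,a'):(a,a')\text{ is efficient}\}$. Then $z\geq0$, and $z=0$ exactly when every efficient profile pays the two players equally.

\begin{defn}
A game is \emph{regular} if it has no efficient action, or if it has exactly one efficient action $\bar a$ and one of the following holds:
\begin{enumerate}
\item[(R1)] $z=0$;
\item[(R2)] $z>0$, and every efficient profile $(a,a')$ with $\pi(a,a')=z$ has $a'=\bar a$.
\end{enumerate}
\end{defn}

Regularity depends only on the efficient action profiles and on the payoffs at them. A generic game has either no efficient action or a unique efficient profile, so it is regular.

\begin{thm}\label{thm:main}
Let $G$ be regular, and let $k$ and $q$ be arbitrary. In every NSC all encounters are efficient and all incumbents have level one. Consequently, the NSCs are exactly the configurations described in Proposition \ref{prop:one}. An NSC exists if and only if some efficient action is $c$-secure and some mixture of $c$-secure actions is $0$-secure.
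\end{thm}

\begin{proof}
Take an NSC, and an incumbent $\bar\theta$ of the highest level. By Lemma \ref{lem:top} there is an efficient action $\bar a$, and by regularity it is unique. An efficient symmetric profile uses only efficient actions. So every incumbent with $L(\theta,\theta)=0$ plays $\bar a$ against itself, and thus has $\bar a\in BR_\theta(\bar a)$. This applies to $\bar\theta$.

\emph{Step 1: if $L(\theta,\theta)=0$, then $S(\theta)\leq0$.} For the highest level this is Lemma \ref{lem:top}. Suppose that $\theta$ has a lower level. By \eqref{eq:pair}, the encounter in which $\bar\theta$ deceives $\theta$ is efficient. It pays $\bar\theta$ exactly $D(\theta)$, so $D(\theta)\leq z$. Under (R1) this gives $S(\theta)\leq D(\theta)\leq0$.

Under (R2) we derive a contradiction. Since $\bar a\in X_\theta$, we have $D(\theta)\geq h(\bar a)\geq z$. So every action profile used in that encounter is efficient and pays $\bar\theta$ exactly $z$. Thus $\theta$ plays $\bar a$ and earns $-z<0$. But $\bar a\in BR_{\bar\theta}(\bar a)$, so the profile $(\bar a,\bar a)$ also satisfies (P3) in this encounter. Substituting it into the plan of $\theta$ raises fitness above $\Pi$, contrary to Theorem \ref{thm:test}(a).

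\emph{Step 2: $L(\theta,\theta)=0$ for every incumbent.} We use downward induction on the level, starting from Lemma \ref{lem:top}. Suppose that the claim holds at all levels above $n_\theta$. We construct a plan $\rho$ with level $n_\theta$ and set $X=X_\theta\cup\{\bar a\}$. Wherever $\theta$ is not deceived, $\rho$ uses the same profile as $\theta$.

Consider an encounter in which an incumbent $\theta'$ deceives $\theta$. By the induction hypothesis and Step 1, $\bar a\in BR_{\theta'}(\bar a)$ and $S(\theta')\leq0$. The first fact gives
\[
\max_{A\times X}u_{\theta'}=\max\Big\{\max_{A\times X_\theta}u_{\theta'},\ u_{\theta'}(\bar a,\bar a)\Big\}.
\]
So either the old profile or $(\bar a,\bar a)$ satisfies (P3) for $X$, and we let $\rho$ use one that does. By the second fact, the old profile paid $\theta$ at most $0=\pi(\bar a,\bar a)$.

Hence $\Pi_\rho\geq\Pi$, and so $\rho$ is tight. Also $L(\rho,\rho)=0$ and $L(\rho,\theta)=L(\theta,\theta)$. Inequality \eqref{eq:pair} now gives $L(\theta,\theta)=0$.

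\emph{Step 3.} By Step 2 and \eqref{eq:pair}, all encounters are efficient. Therefore $\Pi=-\sum_\theta\mu(\theta)k_{n_\theta}$. Every incumbent has $\bar a\in BR_\theta(\bar a)$, so playing $(\bar a,\bar a)$ everywhere is a plan with level one, set $\{\bar a\}$ and fitness $0$. Hence $\Pi\geq0$, and all incumbents have level one. The remaining assertions follow from Proposition \ref{prop:one} and Theorem \ref{thm:pure}.
\end{proof}

Together with Lemma \ref{lem:top}, the next corollary settles existence in all generic games.

\begin{cor}\label{cor:generic}
Suppose that $(\bar a,\bar a)$ is the only efficient action profile, and let
\[
g^*=\min_{\tau\text{ $0$-secure}}\ \ \max_{a\in\{\bar a\}\cup\supp\tau}h(a).
\]
An NSC exists if and only if $g^*<c$. In every NSC all agents have level one and play $\bar a$.
\end{cor}

\begin{proof}
The game satisfies (R1), and $g^*$ is well defined by Corollary \ref{cor:large}. No efficient profile pays $c>0$, so an action $a$ is $c$-secure if and only if $h(a)<c$. Apply Theorem \ref{thm:main}.
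\end{proof}

\begin{rem}
A punishment action is $0$-secure and has $h<0$. If there is one, then $g^*=g(\bar a)$, which is HM's threshold. HM's Proposition 1 and Corollary 2 also assert stability when $g(\bar a)=c$, and this boundary case needs correction. In a generic game, a deceiver of the optimal level $n$ then ties with the incumbents to first order. Against such a deceiver an incumbent earns less than $-k_n$, because the deviation is inefficient. Another deceiver can obtain fitness $-k_n$ against her, so the deceivers invade.
\end{rem}

\begin{example}
Without a punishment action, $g^*$ can exceed the deviation gain. Consider the generic game in which the row player's payoffs are
\[
\begin{array}{c|rrr}
 &\bar a&a_1&a_2\\\hline
\bar a&0&-3&2\\
a_1&1&-2&-8\\
a_2&-7&5&-4
\end{array}
\]
Here $h(\bar a)=1$, $h(a_1)=5$ and $h(a_2)=2$. The strategy $\frac12\bar a+\frac12a_1$ is $0$-secure. No mixture of $\bar a$ and $a_2$ is $0$-secure: the first row rules out any weight on $a_2$, and the second row rules out $\bar a$ itself. So $g^*=5$, while $g(\bar a)=1$. For $1<c\leq5$ there is no NSC, although deviating from $\bar a$ gains less than deception costs.
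\end{example}

\subsection{Inefficient NSCs in Irregular Games}

No weaker condition on the efficient profiles and their payoffs can replace regularity in Theorem \ref{thm:main}. Without it, even approximate efficiency fails. Recall that the efficient payoff is zero.

\begin{thm}\label{thm:sharp}
Let $G=(A,\pi)$ be irregular and let $\eta\in(0,1)$. There is a game $G'=(A',\pi')$, with $A\subset A'$ and $|A'|=|A|+3$, that has the same efficient action profiles as $G$ and the same payoffs at them, and that has the following property. For some cost function, and with certain deception, $G'$ has an NSC in which more than a fraction $1-\eta$ of the matches are inefficient and the average material payoff is below $(1-\eta)\min\pi'<0$.
\end{thm}

The proof is in Appendix \ref{app:sharp}. Almost all agents have level one and play an inefficient dominant action. Two small groups, of levels two and three, play efficiently among themselves. A mutant of level one can use a secret handshake only if she makes further actions undominated. Whichever actions she adds, one of the two groups then deceives her in a way that costs her more than she gains.

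The failure of efficiency does not depend on certain deception, on special costs, or on a conflict of interest.

\begin{prop}\label{prop:anyq}
For every $k$ and $q$ there is a game with five actions and identical interests, $\pi(a,a')=\pi(a',a)$, that has an NSC in which three quarters of the matches are inefficient.
\end{prop}

The proof is in Appendix \ref{app:anyq}.

\section{Extensions}\label{sec:ext}

Theorem \ref{thm:pure} decides, in any game, whether there is an NSC of level one. An irregular game may have other NSCs, and we now consider their existence. The proofs are in Appendix \ref{app:exist}.

\subsection{A Bound on the Number of Types}

Let $N$ be the highest level with $k_N\leq\max\pi-\min\pi$.

\begin{prop}\label{prop:finite}
All incumbents of an NSC have level at most $N$. If an environment has an NSC, then it has one with at most $N2^{|A|}$ types. There is an algorithm that decides whether an NSC exists, given $N$ and rational values of $\pi$, $k_n$ and $q(n,n')$ for $n,n'\leq N$.
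\end{prop}

\subsection{Many Ways to Cooperate}

Let $G_n$ have the cooperative actions $1,\dots,n$ and an exploitative action $e$. For a fixed $\gamma\in(0,1)$, set $\pi(i,i)=0$ and $\pi(e,i)=\gamma$ for $i=1,\dots,n$, and let all other payoffs be $-1$.

Call a random subset $F$ of $\{1,\dots,n\}$ \emph{intersecting} if any two of its possible values, equal or not, have a common element. Let $\lambda_n$ be the minimum of $\max_i\Pr(i\in F)$ over all intersecting $F$.

\begin{prop}\label{prop:plane}
Suppose that deception is certain, $k_2<\gamma$ and $k_3>2$. Then $G_n$ has an NSC if and only if $k_2<1-\lambda_n$. If $n=r^2+r+1$ for an integer $r\geq2$, then $1-\lambda_n\leq r^2/n$, with equality if and only if there is a projective plane of order $r$.
\end{prop}

In this range stability requires deception to be \emph{cheap}, in contrast with Corollary \ref{cor:generic}. All incumbents have level two. Different incumbents accept different cooperative actions, and this keeps out the agents who would cooperate without paying for cognition. Finding the threshold for $G_{157}$ would decide whether there is a projective plane of order $12$, a long-standing problem \citep[see, e.g.,][]{BKP}.

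\section{Conclusion and Directions for Future Research}\label{sec:conc}

In regular games, stability under costly deception implies efficiency, and an explicit threshold governs existence whether or not there is a punishment action. Regularity is the exact condition on the efficient profiles and their payoffs under which efficiency is guaranteed. In irregular games, sophisticated minorities can hold a population near its worst outcome.

Theorem \ref{thm:sharp} chooses the inefficient payoffs and the deception technology. A particular irregular game, such as a zero-sum game, may still have only efficient NSCs. For such games we have the general criterion of Theorem \ref{thm:test} but no closed form. It would be interesting to find the analogue of regularity when deception always fails with positive probability, and to learn whether the inefficient NSCs survive when preferences are observed only some of the time.

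\appendix

\section{Constructions of Inefficient NSCs}

\subsection{Preliminaries}\label{app:prelim}

A \emph{scripted} utility function is given by a \emph{default} action $d$, a \emph{script} $R$ consisting of pairs (own action, opponent's action), and a \emph{ranking} $v$, which is a real function of the opponent's action:
\[
u(a,a')=\begin{cases}v(a')&\text{if }a=d\text{ or }(a,a')\in R,\\ v(a')-1&\text{otherwise.}\end{cases}
\]
The pure best replies to $\sigma$ are $d$ and the actions $a$ such that $(a,a')\in R$ for all $a'\in\supp\sigma$. When an agent with this utility deceives an opponent with set $X$, she makes him play only the highest-ranked actions in $X$, and she best-replies.

\begin{lem}\label{lem:two}
Suppose that the incumbents and the tight plans are divided into a low and a high class, and let $\alpha\geq2\beta$. Suppose that $L(i,j)$ is at least $\alpha$, $\beta$ or $0$ according as two, one or none of $i,j$ are low, with equality whenever $i$ or $j$ is an incumbent. Then condition (b) of Theorem \ref{thm:test} holds.
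\end{lem}

\begin{proof}
Let $Y$ be the sum of $y$ over the low class, so that its sum over the high class is $-Y$. Since $y$ is non-negative on the plans, the form is at least $\alpha Y^2-2\beta Y^2\geq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

Multiplying payoffs and costs by a common positive factor does not affect stability, so we may assume that $z\in\{0,2\}$. By irregularity there are an efficient action $\bar a$ and an efficient profile $(w,l)$ with
\[
l\neq\bar a,\qquad\pi(w,l)=z,\qquad\text{and }w=l\text{ if }z=0.
\]
Indeed, if $z=0$ there are two efficient actions, which we call $\bar a$ and $l$. If $z=2$ and there are at least two efficient actions, take any efficient $(w,l)$ that pays $z$, and an efficient action other than $l$. If $z=2$ and there is only one efficient action, use the failure of (R2).

\paragraph{The game.}
Fix $\epsilon\in(0,1/5)$ and $K\geq5/\epsilon$, and put $\nu=1-2\epsilon$. Add three actions $s,p,t$ to $A$. Keep the payoffs at the efficient profiles of $G$, and set
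\begin{gather*}
\pi'(s,s)=1-K,\qquad\pi'(s,p)=-4,\qquad\pi'(p,s)=6-K,\\
\pi'(s,t)=z-1,\qquad\pi'(t,s)=3-z-K.
\end{gather*}
All other payoffs are $-K$, which is the lowest payoff. The efficient profiles are unchanged. The highest payoff is $z$, and it occurs only at efficient profiles. The profiles $(s,p)$ and $(s,t)$ have loss $K-2$, the profile $(s,s)$ has loss $2K-2$, and $(s,a)$ has loss $2K$ for $a\in A$.

\paragraph{The configuration.}
There are three types $\theta_1,\theta_2,\theta_3$, with levels $1,2,3$ and frequencies $\nu,\epsilon,\epsilon$. For $\theta_1$ the action $s$ is strictly dominant. The other two have scripted utilities, in which all actions not named in the ranking share the top rank:
\[
\begin{array}{l|c|l|l}
&\text{default}&\text{script}&\text{ranking}\\\hline
\theta_2&t&(\bar a,\bar a),\ (l,p)&\text{rest}>\bar a>s\\
\theta_3\text{ if }z=2&p&(\bar a,\bar a),\ (w,l)&\text{rest}>s>l>t>\bar a\\
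\theta_3\text{ if }z=0&p&(l,l)&\text{rest}>l>t>\bar a>s
\end{array}
\]
Type $\theta_1$ always plays $s$, and $\theta_2$ and $\theta_3$ answer with their defaults. Against itself, $\theta_2$ plays $\bar a$. Against itself, $\theta_3$ plays $\bar a$ if $z=2$ and $l$ if $z=0$. When $\theta_3$ deceives $\theta_2$, they play $(w,l)$. This is a deception equilibrium because $X_{\theta_2}=\{l,t,\bar a\}$.

Choose the costs
\[
k_2=(2-z)\nu+(5-2z)\epsilon,\qquad k_3=5\nu+5\epsilon,\qquad k_4>K+2,
\]
which are positive and increasing. The material payoffs of $\theta_1,\theta_2,\theta_3$ are, respectively,
\[
\nu(1-K)+\epsilon(z-5),\qquad\nu(3-z-K)-\epsilon z,\qquad\nu(6-K)+\epsilon z.
\]
So all three types have fitness $\Pi=\nu(1-K)+\epsilon(z-5)$.

\paragraph{Condition (a).}
The table gives the most that each action can earn against an incumbent who best-replies. The last row also applies when $\theta_1$ is deceived. The entries $-z$ and $0$ are attained only at efficient profiles.
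\[
\begin{array}{c|cccccc}
&s&l&\bar a&t&p&\text{other}\\\hline
\theta_3&-4&-z&0\text{ if }z=2,\ -K\text{ if }z=0&-K&-K&-K\\
\theta_2&z-1&-K&0&-K&-K&-K\\
\theta_1&1-K&-K&-K&3-z-K&6-K&-K
\end{array}
\]
A plan of level at least four has fitness below $-K$, and hence below $\Pi$.

A plan of level three earns at most $0$, $z$ and $6-K$ against $\theta_3$, $\theta_2$ and $\theta_1$. These are the payoffs of $\theta_3$. So its fitness is at most $\Pi$, with equality only if it plays efficiently against $\theta_3$ and $\theta_2$ and plays $p$ against $\theta_1$.

Now take a plan of level one or two, with set $X$. Both $\theta_3$ and $\theta_2$ best-reply to it. If it earns $-K$ against either of them, then its fitness is at most $\nu(6-K)+\epsilon(1-K)$. This is below $\Pi$, because $\epsilon K\geq5>5\nu+6\epsilon$. Suppose that it earns $-K$ against neither, and let $a$ be an action in $X$ that $\theta_3$ ranks highest. By the first row of the table there are three cases.
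\begin{enumerate}
\item \emph{$a=\bar a$ and $z=2$.} Then $X=\{\bar a\}$. The fitness is at most $-\nu K$, which is below $\Pi$ because $\nu>3\epsilon$.
\item \emph{$a=l$.} The plan has level two, since otherwise $\theta_2$ would deceive it into an action that earns $-K$. Also $p\notin X$, and $s\notin X$ if $z=2$. So the plan earns at most $-z$, $0$ and $3-z-K$ against $\theta_3$, $\theta_2$ and $\theta_1$. These are the payoffs of $\theta_2$. Its fitness is at most $\Pi$, with equality only if it plays efficiently against $\theta_3$ and $\theta_2$ and plays $t$ against $\theta_1$.
\item \emph{$a=s$.} Then $p\notin X$, and $X=\{s\}$ if $z=0$. So the plan earns at most $-4$, $z-1$ and $1-K$ against $\theta_3$, $\theta_2$ and $\theta_1$. These are the payoffs of $\theta_1$. Its fitness is at most $\Pi$, and equality requires level one. If it has level one and $X\neq\{s\}$, then $z=2$ and $\theta_2$ does not induce $s$, so it earns at most $0<z-1$ against $\theta_2$. Hence equality also requires $X=\{s\}$.
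\end{enumerate}

\paragraph{Condition (b).}
Call $\theta_1$ and the plan with level one and set $\{s\}$ low. Call the other incumbents and tight plans high. By the description of the tight plans above, Lemma \ref{lem:two} applies with $\alpha=2K-2$ and $\beta=K-2$. So the configuration is an NSC.

A fraction $\nu^2$ of the matches end in $(s,s)$, and the average payoff in any match is at most zero. Hence the average material payoff is at most $\nu^2(1-K)\leq-\nu^2(1-\epsilon/5)K$. For small $\epsilon$ we have $\nu^2(1-\epsilon/5)>1-\eta$, which gives both claims. \qed

\subsection{Proof of Proposition \ref{prop:anyq}}\label{app:anyq}

After rescaling we may assume that $k_2=3/2$. The actions are $1,2,3,s,p$. Let $\pi(i,i)=0$ for $i=1,2,3$, let $\pi(s,p)=\pi(p,s)=-1$ and $\pi(s,s)=-3$, and let all other payoffs be $-K$, where $K>12/q(2,1)$.

Half of the agents have level one and the strictly dominant action $s$. For each $i\in\{1,2,3\}$ there is a scripted type of level two, with frequency $1/6$. It has default $p$ and script $\{(j,j):j\in\{1,2,3\}\setminus\{i\}\}$, and it ranks $i$ and $p$ above the other actions. Two agents of level two play a profile that is common to their scripts. Against level one they play $p$, with or without deception. Every incumbent has fitness $-2$, and only the matches within level two are efficient.

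All payoffs are non-positive. So a plan of level $m\geq2$ has fitness at most $-\frac12-k_m\leq-2$. Equality requires $m=2$, efficient play against level two, and $p$ against level one. Next consider a plan of level one with $X\neq\{s\}$. Some type of level two gives its top rank to an action in $X$, and the plan earns $-K$ when that type deceives it. Its fitness is therefore at most $-q(2,1)K/6<-2$. The plan with level one and $X=\{s\}$ behaves exactly like the incumbent of level one. This proves (a). Lemma \ref{lem:two} gives (b), with level one as the low class, $\alpha=6$ and $\beta=2$. \qed

\section{Formal Proofs of Propositions \ref{prop:finite} and \ref{prop:plane}}\label{app:exist}

\subsection{Proof of Proposition \ref{prop:finite}}

A plan of level one has fitness at least $\min\pi$, and a plan of level above $N$ has fitness below $\min\pi$. So the incumbents of an NSC have level at most $N$, and Theorem \ref{thm:test} need only be checked for plans of level at most $N$.

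Take an NSC $(\mu,b)$. For $m\leq N$ and non-empty $X\subseteq A$, let $W_{m,X}(\theta)$ be the maximum of $P(\rho,\theta)$ over the plans with level $m$ and set $X$. It exists by compactness. The best fitness of such a plan is the $\mu$-mean of $W_{m,X}$, minus $k_m$. By Carath\'eodory's theorem, some distribution $\mu'$ on at most $N(2^{|A|}-1)+1\leq N2^{|A|}$ of the incumbents gives every $W_{m,X}$ the same mean as $\mu$ does. Keep the policy $b$ on these types.

Each incumbent $\theta'$ follows a tight plan, so it earns $W_{n_{\theta'},X_{\theta'}}(\theta)$ against every $\theta$. Its fitness against $\mu'$ is therefore still $\Pi$, and (a) holds for $\mu'$. A tight plan for $\mu'$ extends to a tight plan for $\mu$, by choosing optimal profiles against the deleted types. So (b) for $\mu$ implies (b) for $\mu'$.

In (b), the plans with a given $(m,X)$ enter only through their total weight and the weighted mean of their vectors $(L(\rho,\theta))_\theta$. By Carath\'eodory's theorem again, it suffices to use $|\supp\mu|+1$ plans for each $(m,X)$. The numbers of types, levels and plans are now all bounded, and every condition is built from polynomial inequalities and quantifiers over real variables. The existence of an NSC is thus an explicit first-order sentence about the real field, and such sentences are decidable \citep{Tarski}. \qed

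\subsection{Proof of Proposition \ref{prop:plane}}

Here $N=2$ and $c=k_2$, and the efficient profiles are the pure profiles $(i,i)$.

\paragraph{Necessity.}
Take an NSC. No efficient action is $c$-secure, because $h(i)=\gamma>c$. By Theorem \ref{thm:pure}, some incumbent $\bar\theta$ has level two.

Suppose that level one has mass $\nu>0$, and let $\theta$ have level one. Since $S(\bar\theta)=0$, the only best reply of $\bar\theta$ to $e$ is $e$. So if $X_\theta=\{e\}$, then $L(\theta,\bar\theta)=L(\theta,\theta)=2$ and $L(\bar\theta,\bar\theta)=0$, contrary to \eqref{eq:pair}. Hence $D(\theta)=\gamma$. By Lemma \ref{lem:top}, every match between the two levels pays $\gamma$ to the higher level, and therefore $-1$ to the lower. Level two has fitness $\nu\gamma-k_2$, and level one has average fitness at most $-(1-\nu)$. These fitnesses are equal, so $k_2\geq\nu\gamma+1-\nu\geq\gamma$, a contradiction.

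So all incumbents have level two. By Lemma \ref{lem:top} and \eqref{eq:pair}, all encounters are efficient and $\Pi=-k_2$. Let $F_\theta=\{i:i\in BR_\theta(i)\}$. Any two incumbents play a Nash equilibrium of the form $(i,i)$, so $F_\theta$ is intersecting when $\theta$ is drawn from $\mu$. Put $\phi_i=\Pr(i\in F_\theta)$. There is a plan with level one and set $\{i\}$ that earns $0$ against $\theta$ if $i\in F_\theta$, and $-1$ otherwise. Its fitness is $\phi_i-1$. If it were tight, then \eqref{eq:pair} would make all its profiles efficient, and its fitness would be $0\neq\Pi$. Hence $\phi_i<1-k_2$ for every $i$, and so $\lambda_n<1-k_2$.

\paragraph{Sufficiency.}
Suppose that $k_2<1-\lambda_n$, and take a random set that attains $\lambda_n$. For each of its values $F$, introduce a scripted type of level two with the corresponding frequency. It has default $e$ and script $\{(i,i):i\in F\}$, and it ranks the actions outside $F$ above those in $F$. Two such types play a common element of their sets, so $\Pi=-k_2$.

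A plan of level two earns at most $0$ in each encounter, with equality only at an efficient profile. A plan of level one earns at most $0$ against the type with set $F$, and it earns $-1$ unless $X\subseteq F$. So its fitness is at most $\lambda_n-1<\Pi$. This gives (a). Lemma \ref{lem:two}, with an empty low class, gives (b).

\paragraph{Projective planes.}
We include the counting argument for completeness \citep[cf.][]{Fur,NW}. Let $n=r^2+r+1$ and $\kappa=(r+1)/n=1-r^2/n$. A uniformly random line of a projective plane of order $r$ is intersecting, and it contains each point with probability $\kappa$.

Conversely, let $F$ be intersecting with $\phi_i=\Pr(i\in F)\leq\kappa$ for all $i$. Every possible value $E$ of $F$ satisfies
\begin{equation}\label{eq:count}
\kappa|E|\ \geq\ \sum_{i\in E}\phi_i\ =\ \mathbb E|E\cap F|\ \geq\ 1+(|E|-1)\Pr(F=E).
\end{equation}
So $|E|\geq1/\kappa>r$, while $\mathbb E|F|=\sum_i\phi_i\leq r+1$. Hence every possible value has $r+1$ elements, and $\phi_i=\kappa$ for all $i$. This shows that $\lambda_n\geq\kappa$.

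The incidence vectors of the values lie in an affine space of dimension $n-1$. By Carath\'eodory's theorem we may assume, without changing the $\phi_i$, that $F$ has at most $n$ values. Since $\kappa(r+1)=1+r/n$, inequality \eqref{eq:count} gives $\Pr(F=E)\leq1/n$. So there are exactly $n$ values and \eqref{eq:count} holds with equality, which means that any two distinct values share exactly one point. The values therefore cover $n\binom{r+1}{2}=\binom n2$ distinct pairs of points, that is, every pair exactly once. They are the lines of a projective plane of order $r$. \qed

\end{document}
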